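\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introzeta}{Theorem~\ref{T:Zeta}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\on}{^{\otimes n}}
\newcommand{\tw}[1]{^{(#1)}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\divisor}{div}
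\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Zeta values by the residue theorem]{Special Zeta Values on Elliptic Curves using the Residue Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be the rank 1 sign-normalized Drinfeld module attached to an elliptic curve over $\F_q$. Green proved that for $n\leq q-1$ an explicit multiple of the zeta value $\zeta_\rho(b;n)$ is the bottom coordinate of a logarithm, on $\rho\on$, of a point defined over the Hilbert class field. We give a short proof that works only with rational functions on the curve and rests on two applications of the residue theorem. It yields the same constant, a closed formula for the point, and Green's formulas for the coefficients of the exponential and the logarithm. We then extend the argument to all $n\geq 1$ by constructing elliptic analogues of the Anderson--Thakur polynomials.
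\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:Intro}

Carlitz \cite{Car35} found that the sum of $1/a$ over the monic $a\in\F_q[\theta]$ is the logarithm of $1$ for what is now called the Carlitz module. Anderson and Thakur \cite{AT90} extended this to the sum of $1/a^n$. Up to an explicit factor, that sum is the bottom coordinate of a logarithm of a rational point on the $n$th tensor power of the Carlitz module. Over other base rings the case $n=1$ goes back to Thakur \cite{Tha92} and Anderson \cite{And94}, and Green and Papanikolas \cite{GP18} made it explicit for elliptic curves. Green \cite{GreZeta} then treated the tensor powers with $n\leq q-1$ on an elliptic curve. This paper gives a simpler proof of his theorem.

To state it, let $A=\F_q[\theta,\eta]$ be the coordinate ring of an elliptic curve $E/\F_q$, with fraction field $K$ and Hilbert class field $H$, and let $B$ be the integral closure of $A$ in $H$. Let $\rho$ be the rank 1 sign-normalized Drinfeld module with Drinfeld divisor $V\in E(H)$, and put $\Xi=(\theta,\eta)$. A nonzero ideal $\fa\subseteq A$ has an Artin automorphism $\phi_\fa\in\Gal(H/K)$ and a monic isogeny $\rho_\fa$ with constant term $\partial(\rho_\fa)$. For $b\in B$ set
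\[
\zeta_\rho(b;n)=\sum_{\fa\subseteq A}\frac{b^{\phi_\fa}}{\partial(\rho_\fa)^n}.
\]
The exponential $\Exp_\rho\on$ and the function $h_1$ below are recalled in \S\ref{S:Review}.

\begin{introzeta}
For $b\in B$ and $1\leq n\leq q$ there is a vector $\bz=(*,\dots,*,C\zeta_\rho(b;n))^\top$ in $\C_\infty^n$ such that $\Exp_\rho\on(\bz)\in H^n$, where
\[
C=\frac{(-1)^{n+1}h_1(-\Xi)}{\theta-t([n]V\tw1)}\in H^\times .
\]
The point $\Exp_\rho\on(\bz)$ is an explicit finite sum of residues at $\infty$.
\end{introzeta}

We know of two earlier proofs. Green's passes through a formula for the logarithm, which he derives from a commutative diagram of rigid analytic function spaces. That step uses vector-valued Anderson generating functions, the surjectivity of the exponential, and the period lattice computed in \cite{GrePer}. The power sums are then taken from the deformation formulas of \cite{GP18}, with separate calculations for principal and nonprincipal classes. The second proof, by Angl\`es, Ngo Dac and Tavares Ribeiro \cite{ANDTR20}, gives such a theorem for all $n$ and for general base rings, using Stark units and Pellarin $L$-series (see the account in \cite{GND}).

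The proof below needs none of these tools, and it does not use the logarithm function. We apply the residue theorem twice, each time to a rational differential whose finite poles lie at Frobenius twists of $\Xi$. In Proposition~\ref{P:Residue} the residues are the terms of the exponential series. In Proposition~\ref{P:PowerSum} they give a polynomial whose roots are the numbers $\partial(\rho_\fa)$ for the ideals of a given degree and class, and the power sums can be read off from it. The only analysis is one limit in an $n$-dimensional algebra. Besides standard facts on elliptic curves, we quote only Lang's description of $H$ and Anderson's theorem that the exponential exists, is unique and is entire.

Several ingredients come from earlier work. Computing logarithm coefficients by residues is Anderson's idea in dimension one \cite[Prop.~0.3.8]{Tha93}. Proposition~\ref{P:Residue} is a degree-by-degree algebraic form of his exponentiation theorem (see \cite{HJ20}), and related residue pairings appear in \cite{GM25}. Our function $\gamma$ and its trace $G$ are, up to sign, the functions $\mathcal G$ and $\widetilde{\mathcal G}_b$ of \cite{GreZeta}, which originate in \cite{GP18}. The functions $u_\fa$ occur in \cite{ANDTR17}. Proposition~\ref{P:PowerSum} reproves in a uniform way power sum formulas from \cite{Tha92,GP18,GreZeta}, and its last step is Carlitz's logarithmic derivative. For related work on general curves, see \cite{CNP} on power sums and \cite{HYY} on traces of Cauchy kernels.

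After fixing notation in \S\ref{S:Background} and \S\ref{S:Review}, we reprove Green's formulas for the coefficients of the exponential in \S\ref{S:Exp} and of the logarithm in \S\ref{S:Log}. The main theorem is proved in \S\ref{S:Zeta}. In \S\ref{S:All}, on which the earlier sections do not depend, we remove the bound on $n$. This recovers the elliptic case of the theorem of \cite{ANDTR20} by means of analogues of the Anderson--Thakur polynomials, whose construction was left open in \cite{GreZeta}. An example is worked out in \S\ref{S:Examples}. We do not revisit the transcendence applications of \cite{GreZeta,GND}, which take the theorem as their input.

\section{Background and notation}\label{S:Background}

Let $E/\F_q$ be the elliptic curve
\[
y^2+c_1ty+c_3y=t^3+c_2t^2+c_4t+c_6,
\]
with origin $\infty$, affine part $U=E\setminus\{\infty\}$ and invariant differential $\lambda=dt/(2y+c_1t+c_3)$. Put $\bA=\F_q[t,y]$, and let $A=\F_q[\theta,\eta]$ be a second copy of this ring. Let $\C_\infty$ be the completed algebraic closure of the completion of $K$ at $\infty$, with $|\theta|=q^2$. Points and rational functions on $E$ are taken over $\C_\infty$. Evaluation at $\Xi=(\theta,\eta)$ is an isomorphism $\F_q(t,y)\to K$.

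The degree of a function is its order of pole at $\infty$. A function is \emph{monic} if its expansion in the uniformizer $\varpi=t/y$ has leading coefficient $1$. A monic function is determined by its divisor. Since $\lambda=-(1+O(\varpi))\,d\varpi$ by \cite[\S IV.1]{Sil}, the residue theorem reads
\begin{equation}\label{E:res}
\sum_{X\in U}\Res_X(g\lambda)=-\Res_\infty(g\lambda)=
\begin{cases}0&\text{if }\deg g\leq0,\\ 1&\text{if $g$ is monic of degree $1$,}\end{cases}
\end{equation}
the first equality being valid for every $g$. A superscript $(i)$ raises the coefficients of a function, the coordinates of a point, or the entries of a constant matrix to the power $q^i$. Thus
\[
g\tw i(X\tw i)=g(X)^{q^i},\qquad \Res_{X\tw i}(g\tw i\lambda)=\Res_X(g\lambda)^{q^i}.
\]

The Lang isogeny $\pi=1-\Fr\colon E\to E$ is an unramified Galois cover. Its group is $E(\F_q)$, acting by translations, and $\pi^*\lambda=\lambda$. The Drinfeld divisor is the point $V=(\alpha,\beta)$ with
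\[
\pi(V)=V-V\tw1=\Xi,\qquad |\alpha|=q^2,\quad|\beta|=q^3,
\]
and $H=\F_q(\alpha,\beta)$ by Lang's description of the Hilbert class field. For $x\in H$ we write $\widehat x$ for the function in $\F_q(t,y)$ with $\widehat x(V)=x$. Then $b\in B$ exactly when $\widehat b$ is regular away from $\pi^{-1}(\infty)=E(\F_q)$.

Two morphisms $E\to E$ over $\overline\F_q$ that agree at the generic point $V$ are equal. By comparing values at $\infty$ and inseparable degrees we get the following facts, which we use without further comment. The points
\[
\Xi\tw i\quad(i\geq0),\qquad V\tw j-P\quad(j\geq0,\ P\in E(\F_q))
\]
are pairwise distinct and lie outside $E(\overline\F_q)$. Moreover $V$ has infinite order, and $[n]V\tw1\neq\pm\Xi$ for all $n$.

For points $Z=(t,y)$ and $W=(t',y')$, the line through $Z$ and $-W$ has slope
\[
s(Z,W)=\frac{y+y'+c_1t'+c_3}{t-t'}=\frac{t^2+tt'+t'^2+c_2(t+t')+c_4-c_1y}{y-y'}.
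\]
These expressions show that $s$ is regular on $U\times U$ away from the diagonal, and that $s(Z,W)+s(W,Z)=-c_1$. For fixed $W\in U$, the functions $s(\cdot,W)$ and $-s(W,\cdot)$ are monic of degree $1$, and their only finite pole is a simple pole at $W$.

The shtuka function $f\in H(t,y)$ is the monic function with divisor $(V\tw1)-(V)+(\Xi)-(\infty)$. The difference $f-s(\cdot,V)$ has at most one simple pole on $E$, so it is constant:
\begin{equation}\label{E:f}
f=s(\cdot,V)-m,\qquad m=s(\Xi,V)=s(V\tw1,V).
\end{equation}
Put $F_0=1$ and $F_d=ff\tw1\cdots f\tw{d-1}$. Then $F_{i+d}=F_iF_d\tw i$ and
\begin{equation}\label{E:F}
\divisor(F_d)=(V\tw d)-(V)+(\Xi)+\dots+(\Xi\tw{d-1})-d(\infty).
\end{equation}
Finally, for $d\geq1$ we set $\mu_d=\Res_\Xi(\lambda/F_d)$.

\section{Review of tensor powers of Drinfeld modules}\label{S:Review}

Fix $n\geq1$. The motive of $\rho\on$ is $M=\Gamma(U,\cO_E(n(V)))$, with $\tau g=f^ng\tw1$. Since $[n]V\neq\infty$, nonzero elements of $M$ have degree greater than $-n$. So the $n$-dimensional Riemann--Roch space $\cL(n(V))$ contains functions of each degree $1-n,\dots,0$. As $\tau$ raises degrees by $n$, any basis $\bg=(g_1,\dots,g_n)^\top$ of $\cL(n(V))$ is a $\C_\infty[\tau]$-basis of $M$. The Anderson module $\rho\on$ is defined by
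\begin{equation}\label{E:rho}
\rho\on_a=\sum_kA_k\tau^k,\quad\text{where}\quad a\bg=\sum_kA_k\,\tau^k\bg\qquad(a\in\bA).
\end{equation}
For $n=1$ and $g_1=1$ this is $\rho$. By \cite{And86} there is a unique series $\Exp_\rho\on=\sum Q_i\tau^i$ with $Q_0=I$ and $\Exp_\rho\on A_0=\rho_a\on\Exp_\rho\on$ for all $a$, and it converges on all of $\C_\infty^n$. Its formal inverse is $\Log_\rho\on=\sum P_i\tau^i$.

We use the coordinates of \cite{GrePer,GreZeta}. Put $R_j=[n]V-[j-1]\Xi$ for $1\leq j\leq n+1$. For $1\leq j\leq n$, let $g_j,h_j\in H(t,y)$ be the monic functions with
\begin{align*}
\divisor(g_j)&=-n(V)+(n-j)(\infty)+(j-1)(\Xi)+(R_j),\\
\divisor(h_j)&=n(V\tw1)-(n+j)(\infty)+(j-1)(\Xi)+(-R_{n+2-j}).
\end{align*}
If no $R_j$ equals $\infty$, then $\deg g_j=j-n$, so the $g_j$ form a basis of $\cL(n(V))$.

\begin{remark}\label{R:exceptional}
The points $R_1$, $R_n=\Xi+[n]V\tw1$ and $R_{n+1}=[n]V\tw1$ are never $\infty$, but another $R_j$ can be. This happens for $n=3$ on $y^2+y=t^3$ over $\F_4$, where $\Fr=[-2]$. Then $g_{j-1}=g_j$, and these functions do not give coordinates. In this exceptional case we keep $g_n$ and complete it to any basis defined over $H$. Nothing below is affected except \eqref{E:dual} and Theorem~\ref{T:Log}, for which we assume that no $R_j$ is $\infty$.
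\end{remark}

\begin{lemma}\label{L:constant}
For $1\leq j,k\leq n$ we have
\begin{equation}\label{E:dual}
\Res_\Xi\bigl(g_jh_{n-k+1}\lambda/f^n\bigr)=\delta_{jk}.
\end{equation}
In all cases $g_n/f^n$ has a simple pole at $\Xi$, and with $C$ as in \S\ref{S:Intro},
\begin{equation}\label{E:constant}
\Res_\Xi(g_n\lambda/f^n)=1/h_1(\Xi)=C\mu_1^n .
\end{equation}
\end{lemma}

\begin{proof}
The function $g_jh_{n-k+1}/f^n$ is monic, with divisor
\[
(j-k-1)(\Xi)+(k-j-1)(\infty)+(R_j)+(-R_{k+1}).
\]
It is regular at $\Xi$ if $j>k$, regular at $\infty$ if $j<k$, and of degree $1$ if $j=k$. So \eqref{E:res} gives \eqref{E:dual}. The case $j=k=n$ involves only $R_n$ and $R_{n+1}$, so it always holds. As $R_n\neq\Xi$, the pole of $g_n/f^n$ is simple, and the first equality in \eqref{E:constant} follows.

For $n=1$ that equality says $\mu_1=1/(\theta-\alpha^q)$. For general $n$, comparing divisors and leading coefficients gives
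\[
h_1\cdot(h_1\circ[-1])=(-1)^{n+1}(t-\alpha^q)^n\bigl(t-t([n]V\tw1)\bigr).
\]
Evaluating at $\Xi$, we get $Ch_1(\Xi)=\mu_1^{-n}$.
\end{proof}

For $X\in U$ we write $\cR_X=\cO_{E,X}/\fm_X^n$. This is a $\C_\infty$-algebra of dimension $n$.

\section{Coefficients of the exponential function}\label{S:Exp}

Green describes $Q_i$ by expanding $\bg/F_i^n$ in terms of $\bg\tw i$, with a remainder that vanishes to order $n$ at $\Xi\tw i$ \cite[\S4]{GreZeta}. This description follows directly from \eqref{E:rho}.

\begin{theorem}\label{T:Exp}
For $i\geq0$, the coefficient $Q_i$ is the unique constant matrix such that
\[
\bg/F_i^n=Q_i\,\bg\tw i\quad\text{in }(\cR_{\Xi\tw i})^n.
\]
In particular $Q_i\in\Mat_n(H)$.
\end{theorem}

\begin{proof}
Since $[n]V\neq[n]\Xi$, we have $\cL(n(V)-n(\Xi))=0$, so the entries of $\bg$ form a basis of $\cR_\Xi$. As $F_i$ is a unit at $\Xi\tw i$, the entries of $\tau^i\bg=F_i^n\bg\tw i$ form a basis of $\cR_{\Xi\tw i}$. Hence there is a unique matrix $C_i$ with $\bg=C_i\tau^i\bg$ over $\cR_{\Xi\tw i}$. It is defined over $H$, and $C_0=I$.

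We now compute over $\cR_{\Xi\tw i}$. For $k\leq i$, applying $\tau^k$ to the relation defining $C_{i-k}$ gives $\tau^k\bg=C_{i-k}\tw k\tau^i\bg$. For $k>i$ we have $\tau^k\bg=0$, because $F_k(\Xi\tw i)=0$. So \eqref{E:rho} gives
\[
\sum_{k\leq i}A_kC_{i-k}\tw k\,\tau^i\bg=a\bg=C_i\,\tau^i(a\bg)=C_iA_0\tw i\,\tau^i\bg .
\]
Thus $\sum_{k\leq i}A_kC_{i-k}\tw k=C_iA_0\tw i$ for all $i$ and $a$. This is the functional equation that characterizes the exponential, so $C_i=Q_i$.
\end{proof}

\section{Coefficients of the logarithm function}\label{S:Log}

Both the logarithm and the zeta values will come from the next proposition. Call $G\in H(t,y)$ \emph{admissible} if $\divisor(G)\geq n(V)-n(\Xi)$ on $U$. For such $G$ and $d\geq0$, define vectors in $H^n$ by
\begin{equation}\label{E:zv}
\bz_d=\Res_\Xi\biggl(\bg\,\frac{G\tw d}{F_d^n}\,\lambda\biggr),\qquad
\bv_d=-\Res_\infty\biggl(\bg\,\frac{G\tw d}{F_d^n}\,\lambda\biggr).
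\end{equation}
Since $\deg g_j\leq0$, we have $\bv_d=0$ as soon as $nd\geq\deg G$.

\begin{proposition}\label{P:Residue}
If $G$ is admissible, then $\sum_{i=0}^dQ_i\bz_{d-i}\tw i=\bv_d$ for all $d\geq0$. If moreover $\bz_d\to0$, then
\[
\Exp_\rho\on\Bigl(\sum_{d\geq0}\bz_d\Bigr)=\sum_{d\geq0}\bv_d\in H^n .
\]
\end{proposition}

\begin{proof}
Put $G_d=G\tw d/F_d^n$. By \eqref{E:F}, on $U$ we have
\[
\divisor(G_d)\geq n(V)-n(\Xi)-\dots-n(\Xi\tw d).
\]
So the finite poles of $\bg G_d\lambda$ are among $\Xi,\dots,\Xi\tw d$. For $i\leq d$ we have $\bg G_d=(\bg/F_i^n)\,G_{d-i}\tw i$, and the second factor has a pole of order at most $n$ at $\Xi\tw i$. Theorem~\ref{T:Exp} therefore gives
\[
\Res_{\Xi\tw i}(\bg G_d\lambda)=Q_i\Res_{\Xi\tw i}\bigl((\bg G_{d-i})\tw i\lambda\bigr)=Q_i\bz_{d-i}\tw i,
\]
and the first claim is the residue theorem. If $\bz_d\to0$, then $Q_i\bz_d\tw i\to0$ as $i+d\to\infty$, because the exponential is entire. So we may sum the double series $\sum_{i,d}Q_i\bz_d\tw i$ along diagonals, which gives the second claim.
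\end{proof}

Green's formula for the logarithm \cite[\S5]{GreZeta} is a special case. It is not needed later.

\begin{theorem}\label{T:Log}
For $i\geq0$,
\[
P_i=\biggl\langle\Res_\Xi\biggl(\frac{g_j\,h_{n-k+1}\tw i}{(ff\tw1\cdots f\tw i)^n}\,\lambda\biggr)\biggr\rangle_{1\leq j,k\leq n}\in\Mat_n(H).
\]
The $k$th entry of its bottom row is the value of $h_{n-k+1}\tw i/\bigl(h_1(f\tw1\cdots f\tw i)^n\bigr)$ at $\Xi$.
\end{theorem}

\begin{proof}
Let $P_i'$ be the matrix of residues. The function $G=h_{n-k+1}/f^n$ is admissible, and $\bz_i$ is the $k$th column of $P_i'$. Since $\deg G\leq n$, Proposition~\ref{P:Residue} gives $\sum_{i\leq d}Q_i(P'_{d-i})\tw i=0$ for $d\geq1$. By \eqref{E:dual}, $P_0'=I$. So $\sum P_i'\tau^i$ is the inverse of the exponential. The last claim follows from \eqref{E:constant}.
\end{proof}

\section{Zeta values}\label{S:Zeta}

Fix $b\in B$. Define rational functions $\gamma$ and $G$ on $E$ by
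\begin{equation}\label{E:G}
\gamma(W)=s(\pi W,W)-s(V,W),\qquad
G(\pi W)=\sum_{P\in E(\F_q)}\bigl(\widehat b\,\gamma^n\bigr)(W-P).
\end{equation}
The sum is defined over $H$ and invariant under translation by $E(\F_q)$, so it does define a function $G\in H(t,y)$.

\begin{theorem}\label{T:Zeta}
Let $1\leq n\leq q$. The function $G$ is admissible. With $\bz_d$ and $\bv_d$ as in \eqref{E:zv}, the series $\bz=\sum_{d\geq0}\bz_d$ converges, its bottom coordinate is $C\zeta_\rho(b;n)$, and
\[
\Exp_\rho\on(\bz)=\sum_{0\leq d<(\deg G)/n}\bv_d\in H^n .
\]
\end{theorem}

Before the proof we express the terms of $\zeta_\rho(b;n)$ on the curve and sum them by degree and class. Identify the ideals of $A$ with those of $\bA$. Recall that $\rho_\fa$ is the monic generator of the left ideal generated by the $\rho_a$ with $a\in\fa$. An ideal $\fa$ of degree $d$ corresponds to an effective $\F_q$-rational divisor $D_\fa$ of degree $d$ on $U$. Let $P_\fa\in E(\F_q)$ be the sum of the points of $D_\fa$, and let $u_\fa$ be the monic function with
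\[
\divisor(u_\fa)=D_\fa+(V-P_\fa)-(V)-d(\infty).
\]
The next lemma is well known.

\begin{lemma}\label{L:ideal}
We have $b^{\phi_\fa}=\widehat b(V-P_\fa)$ and $\partial(\rho_\fa)=u_\fa(\Xi)$.
\end{lemma}

\begin{proof}
For the first formula we may assume that $\fa$ is prime. If $\pi W$ is a point of $D_\fa$, then $W-W\tw d=\sum_{i<d}(\pi W)\tw i=P_\fa$. Hence $\widehat b(W-P_\fa)=\widehat b(W)^{q^d}$ for all $b\in B$. So translation by $-P_\fa$ satisfies the congruence that defines $\phi_\fa$.

For the second, take $n=1$ in \S\ref{S:Review}, so that $M=\C_\infty[\tau]\cdot1$ and $\rho_a\cdot1=a$. Then $u=\rho_\fa\cdot1$ is monic and generates $\fa M=\Gamma(U,\cO_E((V)-D_\fa))$ over $\C_\infty[\tau]$. Thus $u$ is the monic element of least degree in $\fa M$. This element is $u_\fa$, since $V\neq P_\fa$ gives $\cL((V)-D_\fa+(d-1)(\infty))=0$. Finally, $\tau^i\cdot1=F_i$ vanishes at $\Xi$ for $i\geq1$, so $u(\Xi)=\partial(\rho_\fa)$.
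\end{proof}

\begin{proposition}\label{P:PowerSum}
Let $d\geq1$, $P\in E(\F_q)$ and $W=V-P$. Let $I(d,P)$ be the set of ideals $\fa$ of degree $d$ with $P_\fa=P$. Then for $1\leq n\leq q$,
\[
\sum_{\fa\in I(d,P)}\frac1{\partial(\rho_\fa)^n}=\bigl(\mu_d\,\gamma\tw d(W)\bigr)^n .
\]
\end{proposition}

\begin{proof}
If $(d,P)=(1,\infty)$, the sum is empty and $\gamma\tw1(V)=0$ by \eqref{E:f}. Otherwise, by Riemann--Roch, there are $(q^d-1)/(q-1)$ effective $\F_q$-rational divisors on $E$ of degree $d$ and sum $P$, and $(q^{d-1}-1)/(q-1)$ of them contain $\infty$. So $I(d,P)$ has $q^{d-1}$ elements. The corresponding values $u_\fa(\Xi)$ are nonzero and distinct, because the ratios $u_\fa/u_{\fa'}$ lie in $\F_q(t,y)$, where evaluation at $\Xi$ is injective.

Put
\[
\kappa=s(\cdot,W)-s(V\tw d,W).
\]
This function is monic of degree $1$, has its finite pole at $W$, and vanishes at $V\tw d$. By \eqref{E:F}, for $\fa\in I(d,P)$ the function $u_\fa\kappa/F_d$ is monic of degree $1$, and on $U$ it has at most simple poles at $\Xi,\dots,\Xi\tw{d-1}$ and no others. Since $u_\fa\tw i(\Xi\tw i)=u_\fa(\Xi)^{q^i}$, equation \eqref{E:res} gives
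\begin{equation}\label{E:ri}
1=\sum_{i=0}^{d-1}r_i\,u_\fa(\Xi)^{q^i},\qquad\text{where}\quad
r_i=\Res_{\Xi\tw i}\biggl(\frac{u_\fa}{u_\fa\tw i}\cdot\frac{\kappa\lambda}{F_d}\biggr).
\end{equation}
The monic function $u_\fa/u_\fa\tw i$ has divisor $(W)-(V)-(W\tw i)+(V\tw i)$, so $r_i$ does not depend on $\fa$. We have thus found $q^{d-1}$ distinct roots of $1-\sum r_ix^{q^i}$, and therefore
\[
1-\sum_{i<d}r_ix^{q^i}=\prod_{\fa\in I(d,P)}\Bigl(1-\frac{x}{\partial(\rho_\fa)}\Bigr).
\]
Taking logarithmic derivatives,
\begin{equation}\label{E:gen}
\sum_{k\geq1}x^{k-1}\sum_{\fa\in I(d,P)}\frac1{\partial(\rho_\fa)^k}=\frac{r_0}{1-\sum_{i<d}r_ix^{q^i}}.
\end{equation}
Modulo $x^q$ the right side is $r_0/(1-r_0x)$, and $r_0=\mu_d\,\kappa(\Xi)=\mu_d\,\gamma\tw d(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Zeta}]
We check admissibility, compute the bottom coordinate of $\bz_d$, and show that $\bz_d\to0$. The theorem then follows from Proposition~\ref{P:Residue}.

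\emph{Admissibility.} If $W\notin E(\F_q)$, then $\pi W$ and $W$ are distinct points of $U$, so $s(\pi W,W)$ is regular there. Thus away from $E(\F_q)$ the only pole of $\gamma$ is a simple pole at $V$, which lies over $\Xi$. By its definition, $\gamma$ vanishes at every point of $\pi^{-1}(V)$. Since $\widehat b$ is regular away from $E(\F_q)$ and $\pi$ is unramified, $G$ is admissible.

\emph{The bottom coordinate.} The function $k_d=f^nG\tw d/F_d^n$ is regular at $\Xi$, and
\begin{equation}\label{E:kd}
\bz_d=\Res_\Xi(k_d\,\bg\lambda/f^n).
\end{equation}
By \eqref{E:constant} the bottom coordinate of $\bz_d$ is $C\mu_1^nk_d(\Xi)$. For $d\geq1$ we have $\mu_d=\mu_1\cdot(f/F_d)(\Xi)$, so Lemma~\ref{L:ideal} and Proposition~\ref{P:PowerSum} give
\[
\mu_1^nk_d(\Xi)=\mu_d^n\sum_{P\in E(\F_q)}\widehat b(V-P)\,\gamma\tw d(V-P)^n=\sum_{\deg\fa=d}\frac{b^{\phi_\fa}}{\partial(\rho_\fa)^n}.
\]
For $d=0$, we have $\Res_V(\gamma\lambda)=1$ by \eqref{E:res} applied to $-s(V,\cdot)$. Also $\Res_V(\lambda/(f\circ\pi))=\mu_1$, because $\pi^*\lambda=\lambda$. Hence $(f\circ\pi)\gamma$ takes the value $1/\mu_1$ at $V$. Only the term $P=\infty$ in \eqref{E:G} can have a pole at $V$, so $\mu_1^nk_0(\Xi)=b$. This is the term of $\zeta_\rho(b;n)$ for the unit ideal.

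\emph{Convergence.} By \eqref{E:kd}, $\bz_d$ is a fixed linear function of the image of $k_d$ in $\cR_\Xi$. So it is enough to show that $k_d\to0$ in this finite-dimensional algebra, which we equip with a submultiplicative norm. Put $\xi=\beta/\alpha$. Then $|\xi|=q$, and $|m|=|s(V\tw1,V)|=|\xi|^q$. For every $X\in U$, as $d\to\infty$,
\[
\xi^{-q^d}s(V\tw d,\cdot)=\frac{1+\beta^{-q^d}(y+c_1t+c_3)}{1-\alpha^{-q^d}t}\longrightarrow1\quad\text{in }\cR_X.
\]
Let $W\in\pi^{-1}(\Xi)$, and identify $\cR_\Xi$ with $\cR_W$ by $\pi^*$. Since $f\tw d=-s(V\tw d,\cdot)-c_1-m^{q^d}$, we obtain
\begin{equation}\label{E:limits}
\xi^{-q^d}\gamma\tw d\longrightarrow-1,\qquad m^{-q^d}(f\tw d\circ\pi)\longrightarrow-1\quad\text{in }\cR_W.
\end{equation}
Each $f\tw j\circ\pi$ with $j\geq1$ is a unit of $\cR_W$. By \eqref{E:limits} the inverses of these units tend to $0$, while $\gamma\tw d/(f\tw{d-1}\circ\pi)$ stays bounded. Hence
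\[
\frac{\gamma\tw d}{(f\tw1\cdots f\tw{d-1})\circ\pi}\longrightarrow0\quad\text{in }\cR_W.
\]
By \eqref{E:G}, the image of $k_d$ is the sum over $W\in\pi^{-1}(\Xi)$ of $\widehat b$ times the $n$th power of this quotient. So $k_d\to0$.
\end{proof}

\section{Zeta values for all $n$}\label{S:All}

We used $n\leq q$ only to truncate \eqref{E:gen}. To keep all its terms, put $\pi_i=\Fr^i\circ\,\pi$ and $\Delta_i=F_i(\Xi\tw i)\in H^\times$, and define $\cH_i,\cA_n\in H(t,y)$ by
\[
\cH_i(W)=\frac{F_i(\pi_iW)}{\widehat\Delta_i(W)}\bigl(s(\pi_iW,W)-s(V,W)\bigr),\qquad
\sum_{n\geq1}\cA_nx^{n-1}=\frac{\cH_0}{1-\sum_{i\geq0}\cH_ix^{q^i}}.
\]
The generating series is modeled on the one in \cite{AT90}. We have $\cH_0=\gamma$, and $\cA_n-\gamma^n$ is a sum of products
\begin{equation}\label{E:monomials}
\cH_{i_1}\cdots\cH_{i_k}\quad\text{with}\quad q^{i_1}+\dots+q^{i_k}=n\ \text{ and }\ k<n.
\end{equation}
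Choose a nonzero $\Gamma_n\in A$ such that $\widehat\Gamma_n\cA_n$ has no pole in $E(\overline\F_q)\setminus E(\F_q)$. This is possible because $\pi$ maps that set into $U(\overline\F_q)$. For $n\leq q$ we have $\cA_n=\gamma^n$, and we may take $\Gamma_n=1$.

\begin{theorem}\label{T:All}
Let $n\geq1$, and define $G$ by \eqref{E:G} with $\widehat\Gamma_n\cA_n$ in place of $\gamma^n$. Then the conclusions of Theorem~\ref{T:Zeta} hold, with bottom coordinate $\Gamma_nC\zeta_\rho(b;n)$.
\end{theorem}

\begin{proof}
We follow the same three steps.

\emph{Admissibility.} Let $W\notin E(\overline\F_q)$. Then $\widehat\Delta_i$ is a unit at $W$. Also $\pi_iW\notin\{\infty,W\}$, since $\pi_i$ and $\pi_i-1$ are nonzero isogenies. The function $F_i(Z)(s(Z,W)-s(V,W))$ is regular on $U\times U$ away from $Z=W$ and $W=V$, because its second factor vanishes along the simple pole $Z=V$ of the first. So outside $E(\overline\F_q)$, the function $\cH_i$ has at most a simple pole at $V$ and no other pole. It vanishes to order at least $q^i$ on $\pi^{-1}(V)$. We have seen this for $i=0$, and for $i\geq1$ it holds because $F_i(V\tw i)=0$ and $\pi_i$ has inseparable degree $q^i$. By \eqref{E:monomials}, $\cA_n$ vanishes to order at least $n$ on $\pi^{-1}(V)$, and $\cA_n-\gamma^n$ has a pole of order less than $n$ at $V$. Hence $G$ is admissible, and $\mu_1^nk_0(\Xi)=\Gamma_nb$ as before.

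\emph{The bottom coordinate.} Use the notation of Proposition~\ref{P:PowerSum}, and let $\phi\in\Gal(H/K)$ send $V$ to $W$. Comparing divisors gives $u_\fa/u_\fa\tw i=F_i/F_i^\phi$. Since $F_i/F_d=F_i\tw d/F_d\tw i$, formula \eqref{E:ri} becomes
\[
r_i=\Res_{\Xi\tw i}\biggl(\frac{\kappa F_i\tw d}{F_i^\phi}\cdot\frac{\lambda}{F_d\tw i}\biggr)=\cH_i\tw d(W)\,\mu_d^{q^i}\qquad(i<d).
\]
For $i\geq d$ we have $\cH_i\tw d(W)=0$, because $F_i\tw d(\Xi\tw i)=0$. So \eqref{E:gen} gives
\[
\sum_{\fa\in I(d,P)}\partial(\rho_\fa)^{-n}=\mu_d^n\,\cA_n\tw d(W).
\]
This also holds for $(d,P)=(1,\infty)$, where both sides vanish. As $\widehat\Gamma_n(W)=\Gamma_n$, the earlier computation of $\mu_1^nk_d(\Xi)$ goes through with the extra factor $\Gamma_n$.

\emph{Convergence.} For $d\geq i+2$ we have $F_i\tw d\circ\pi_i=(F_i\tw{d-i}\circ\pi)^{q^i}$, and so
\[
\frac{\cH_i\tw d}{((F_d/f)\circ\pi)^{q^i}}
=\frac{s(\pi_i(\cdot),\cdot)-s(V\tw d,\cdot)}{\widehat\Delta_i\cdot\bigl((f\tw1\cdots f\tw{d-i-1})\circ\pi\bigr)^{q^i}}.
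\]
Work in $\cR_W$ with $\pi W=\Xi$. As in \eqref{E:limits}, the numerator on the right divided by $(f\tw{d-i-1}\circ\pi)^{q^i}$ stays bounded, so the whole expression tends to $0$ as $d\to\infty$. By \eqref{E:monomials}, $k_d\to0$ in $\cR_\Xi$.
\end{proof}

\section{Examples}\label{S:Examples}

\begin{example}
Take $E\colon y^2=t^3-t-1$ over $\F_3$ and $b=1$. Here $E(\F_3)=\{\infty\}$, $V=(\theta+1,\eta)$ and $\pi(t,y)=(t-1,y)$, so
\[
f=\frac{y+\eta}{t-\theta-1}-\eta,\qquad G=\Bigl(y+\frac{y+\eta}{t-\theta}\Bigr)^n\quad(n\leq3).
\]
As $\deg G=3n$, only $\bv_0$, $\bv_1$ and $\bv_2$ contribute. For $n=1$ they are $1$, $\eta$ and $1$, and $C=1$. Thus $\exp_\rho(\zeta_\rho(1;1))=\eta-1$ (compare \cite{Tha92}).

For $n=2$ we have
\[
g_1=\frac{y+\eta+(t-\theta-1)/\eta}{(t-\theta-1)^2},\qquad g_2=1+\frac{\eta}{\eta^2+1}\,g_1,\qquad C=\frac{-\eta^3}{\eta^2+1}.
\]
Expanding at $\infty$ gives
\[
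\bv_0=\begin{pmatrix}1\\ \frac{-\eta^3}{\eta^2+1}\end{pmatrix},\qquad
\bv_1=\begin{pmatrix}1\\ \frac{\eta^5}{\eta^2+1}\end{pmatrix},\qquad
\bv_2=\begin{pmatrix}1\\ \frac{\eta^3-\eta^5}{\eta^2+1}\end{pmatrix}.
\]
These are the three vectors that Green obtains in \cite[\S8]{GreZeta} from an expansion in the dual motive. Their sum is zero, so $\bz$ is a period of $\rho^{\otimes2}$.
\end{example}

\end{document}
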